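\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{informal}{Theorem 1 (Informal)}
\theoremstyle{definition}
\newtheorem{desideratum}{Desideratum}
\newcommand{\clear}{\textsc{Clear}}
\newcommand{\trace}{\textsc{Trace}}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Ht}{\widetilde H}

\title{A Counting Proof for Pairwise Exchanges of\\ Freely Replicable Goods with Negative Externalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yang and Kandasamy introduced a protocol, \clear, through which competitors swap copies of goods such as datasets. Their main theorem says that it is Nash incentive-compatible, individually rational and stable. We give a short proof that uses no outside results. When the protocol finishes with a pair of agents in its first round, one of the two has exhausted the goods of a set of partners. Both incentive properties follow from this by counting. In particular, a double count replaces the alternating paths and the induction in the original proof of individual rationality. It shows that a newcomer who gains $d$ goods changes the sizes of the other agents' holdings by at most $d$ in total. We also make explicit an undo step that the original analysis assumes, and show that stability needs it.
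\end{abstract}

\section{Introduction}

A firm that licenses a dataset to a rival keeps the dataset but loses some of its advantage. Two rivals may nevertheless both gain from a swap, at the expense of everyone else. Yang and Kandasamy~\cite{YK} asked how a planner should organize such swaps without money, and answered with the protocol \clear. This paper simplifies its analysis.

\subsection{Summary of the model}

Every agent values each of her own goods at $1$, and pays a cost $\beta_{ij}<1$ for each good held by a competitor $j$. The planner proposes one-for-one exchanges of copies over several rounds, and the agents accept or reject them. The protocol should have three properties. No agent should gain by rejecting when the others accept (NIC). No agent should gain by staying out (IR). No beneficial exchange should be left unoffered (stability).

\subsection{Summary of our results and proof techniques}

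We reprove the main theorem of~\cite{YK}.

\begin{informal}
\clear{} satisfies NIC, IR and stability. If everyone accepts, it stops after one round and runs in polynomial time.
\end{informal}

\paragraph{Proof techniques.}
\clear{} goes through the pairs of agents from least to most competitive. It adds exchanges for a pair until a search for room fails. The agents visited by the failed search form a \emph{tight set}: the receiving agent already gets from them every good that they could give her (Lemma~\ref{lem:close}). After this observation, the proofs of NIC and IR make no further reference to the search.

For NIC, a union of tight sets bounds what a deviating agent can obtain from her less competitive partners. For IR, the proof in~\cite{YK} overlays the runs with and without an agent, extracts alternating paths, and sorts them into three types. It then uses induction over the pairs, with an optimality property of the search, to match up the exchanges that lie off these paths. We instead prove one inequality for each agent (Lemma~\ref{lem:budget}) and add the inequalities up. As by-products, we get a lower bound on the gain from joining and a running time bound smaller by a factor of $m$, the number of goods.

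\paragraph{An undo step.}
The pseudocode in~\cite{YK} omits an undo in one branch, which can be reached only after a rejection. The analysis there assumes its effect, so we include it (\S\ref{sec:method}). Only stability depends on this step, and Appendix~\ref{app:undo} shows that stability is false without it.

\subsection{Related work}

\paragraph{Exchanging replicable goods.}
The model, the protocol and the theorem come from~\cite{YK}, which contains the only earlier proof that we know of. We keep two of its ideas: the reduction of NIC to counting exchanges with an agent's least competitive partners, and the derivation of stability from the fact that planned holdings only grow. Other models of trading digital goods without money appear in~\cite{FTZ,HPY}.

\paragraph{Matchings and greedy algorithms.}
The search in \clear{} is an augmenting path search as in Kuhn~\cite{Kuhn}, and extracting a Hall-type set~\cite{Hall} from a failed search is classical. Our NIC argument adapts the standard proof that the greedy basis of a matroid is best on every prefix~\cite{Gale,Edmonds}. Lemma~\ref{lem:close} is analogous to the domination condition in Fleiner's matroid kernels~\cite{Fleiner}, here with globally ranked pairs as in~\cite{ALMO}. For ordinary greedy matchings, it is well known that a local change propagates along alternating paths; see, for example,~\cite{BM,LS}. Inequality~\eqref{eq:entry} is a bound of the same kind for the present setting. We invoke none of these results.

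\section{Problem Setting}

\paragraph{Problem instance.}
There are finitely many agents and $m$ goods. Agent $i$ starts with a set $X_i\subseteq[m]$. Any two agents have a competition level $\beta_{ij}=\beta_{ji}\in(0,1)$. When each agent $j$ holds the set $H_j$, the utility of $i$ is
\[
|H_i|-\sum_{j\ne i}\beta_{ij}|H_j|,
\]
where the sum includes agents who do not participate.

\paragraph{Exchange protocol.}
A set $\Pc$ of agents participates. An \emph{exchange} $((j,r),(k,s))$, with $r\in X_j$ and $s\in X_k$, delivers a copy of $r$ to $k$ and a copy of $s$ to $j$. The order of its two halves is immaterial. In each round the planner proposes a set of exchanges among participants. Those accepted by both parties are executed, and the others are \emph{rejected}. An agent's decisions may depend on $\Pc$, the history and all current proposals. The \emph{accepting policy} accepts everything.

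\subsection{Desiderata for an exchange protocol}

\begin{desideratum}[NIC]
For every $\Pc$ and $i\in\Pc$, if the other participants use the accepting policy, then no strategy gives $i$ more utility than the accepting policy.
\end{desideratum}

\begin{desideratum}[IR]
For every $\Pc$ and $i\notin\Pc$, if all participants use the accepting policy, then $i$'s utility is at least as large when $\Pc\cup\{i\}$ participates as when $\Pc$ does.
\end{desideratum}

\begin{desideratum}[Stability]
Call an exchange among participants \emph{beneficial} if each party lacks the good that she would receive. Whatever strategies are used, every exchange that is beneficial at termination has been rejected earlier. An allocation is \emph{stable} if it admits no beneficial exchange.
\end{desideratum}

\section{Method}\label{sec:method}

We restate \clear{}~\cite[Algorithm~1]{YK}, writing \trace{} for its retrospection subroutine. Order the unordered pairs of agents by increasing $\beta$, breaking ties lexicographically. This order, denoted $\prec$, does not depend on who participates.

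Each round builds a \emph{plan}, a set of exchanges that starts out empty. Let $H_j$ be what $j$ holds at the start of the round, and let $\Ht_j$ be $H_j$ together with the goods that the current plan delivers to her. Put $D_{j\leftarrow k}=X_k\setminus\Ht_j$.

\paragraph{A round.}
For each pair $jk$ of participants, in the order $\prec$, repeat the following \emph{attempt} until it fails.
\begin{enumerate}
\item If $D_{j\leftarrow k}=\emptyset$, call $\trace(j,k,\{j,k\})$. If $D_{k\leftarrow j}=\emptyset$, call $\trace(k,j,\{j,k\})$.
\item If neither call failed, and some exchange $((j,r),(k,s))$ with $r\in D_{k\leftarrow j}$ and $s\in D_{j\leftarrow k}$ has not been rejected, add the lexicographically first such exchange to the plan. Otherwise the attempt fails, and the changes made in step~1 are undone.
\end{enumerate}
After the last pair, propose the plan. Terminate if all of it is accepted, and otherwise start a new round.

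\paragraph{The subroutine.}
The call $\trace(j,k,S)$ has \emph{receiver} $j$ and \emph{giver} $k$. It scans the goods $s\in X_k\setminus H_j$ in increasing order, and treats each as follows.
\begin{enumerate}
\item If $s\notin\Ht_j$, return $s$.
\item Otherwise, let $((j,r),(t,s))$ be the planned exchange that delivers $s$ to $j$. If $t\notin S$, call $\trace(j,t,S\cup\{t\})$. If this returns a good $s'$ and $((j,r),(t,s'))$ has not been rejected, replace $s$ by $s'$ in the planned exchange and return $s$. If not, undo the changes made by the inner call.
\end{enumerate}
The call fails if the scan ends without returning a good.

\paragraph{Additional remarks.}
\emph{1) Skipping.} The running time bound in~\cite{YK} refers to an implementation that also skips $t$ if a call with giver $t$ has already failed within the same top-level call. Our proofs of the desiderata cover the protocol both with and without skipping.

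\emph{2) Undoing.} The pseudocode in~\cite{YK} undoes step~1 of an attempt when a call fails. It does not do so when the calls succeed but every candidate in step~2 has been rejected. However, the analysis in~\cite[Appendix~A.1]{YK} claims that a good freed by the subroutine is always planned again, so we undo in both cases. The second case never arises in round~1. We use it only for Lemma~\ref{lem:book}(c), which in turn is used only for stability after a rejection.

\section{Analysis}

\begin{theorem}[Yang and Kandasamy]\label{thm:main}
\clear{} satisfies NIC, IR and stability. If all participants use the accepting policy, it terminates after one round with a stable allocation. In that case, with skipping and $n$ participants, it takes $O(n^2m\max\{n,m\})$ time.
\end{theorem}

The time bound stated in~\cite{YK} is $O(n^2m^2\max\{n,m\})$. We check ours in Appendix~\ref{app:time} and prove everything else in this section.

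A \emph{schedule} is a set of exchanges in which no agent receives a good that she initially holds, or receives the same good twice. For a schedule $E$, let $E(j,k)$ be the number of exchanges between $j$ and $k$. Let $E(j,T)=\sum_{t\in T}E(j,t)$, and let $E(j)$ be the number of all exchanges involving $j$, which is the number of goods that she gains. A set $T$ of other agents can offer $j$ only the goods in
\[
N_j(T)=\bigcup_{t\in T}X_t\setminus X_j .
\]
Hence every schedule satisfies
\begin{equation}\label{eq:hall}
E(j,T)\le|N_j(T)|.
\end{equation}
We call $T$ \emph{tight for $j$ in $E$} if equality holds. Equivalently, $E$ delivers every good of $N_j(T)$ to $j$ from a member of $T$. The second description shows that a union of tight sets is tight.

\subsection{Properties of the subroutine}

\begin{lemma}\label{lem:book}
In every round:
\begin{enumerate}
\item[(a)] the plan and the previously executed exchanges together form a schedule;
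\item[(b)] \trace{} does not change the number of planned exchanges of any pair;
\item[(c)] each $\Ht_j$ at the end of an attempt contains $\Ht_j$ at its start.
\end{enumerate}
\end{lemma}

\begin{proof}
A failed call changes nothing. Suppose that $\trace(j,k,S)$ returns $s$. We claim that it preserves (a), that it alters only which goods $j$ receives from agents outside $S$, and that it leaves $s\in D_{j\leftarrow k}$ while removing no other good from $\Ht_j$. This is clear if it returns in step~1. If it returns in step~2, then by induction on the recursion the inner call leaves $((j,r),(t,s))$ in place and leaves $s'\in D_{j\leftarrow t}$. Replacing $s$ by $s'$ therefore preserves (a), puts $s'$ in $\Ht_j$ and takes $s$ out. This proves the claim.

The claim gives (b). It also gives (a), since an attempt adds only goods from the sets $D$. For (c), a top-level call is made only when $D_{j\leftarrow k}=\emptyset$, so if it returns $s$ then $D_{j\leftarrow k}=\{s\}$. The attempt then either delivers $s$ to $j$ again or is undone.
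\end{proof}

The protocol always terminates: $S$ grows along the recursion, a schedule has at most $nm/2$ exchanges, and every round but the last rejects a new exchange.

\begin{lemma}\label{lem:close}
Let $E$ be the plan proposed in round~1. The two agents of any pair of participants can be named $j$ and $k$ so that some set $T\ni k$ is tight for $j$ in $E$ and satisfies $jt\preceq jk$ for all $t\in T$.
\end{lemma}

We fix one such choice for each pair, and say that $j$ \emph{closes} the pair with \emph{witness} $T$.

\begin{proof}
Nothing has been rejected yet, so the last attempt for the pair fails because some call, say $\trace(j,k,\{j,k\})$, fails. For the same reason, a successful inner call would make its caller succeed. So all the inner calls fail too, and none changes the plan.

Let $T$ be the set of givers in these calls, including $k$. For each $t\in T$, every good in $X_t\setminus X_j$ was scanned and found to be delivered to $j$ by some agent. That agent was either called as a giver at that point or had been called before, so she is in $T$. Thus $T$ is tight for $j$ in the current plan. It stays tight, because the numbers of planned exchanges never decrease and are bounded by~\eqref{eq:hall}. Finally, each $t\in T\setminus\{k\}$ already has a planned exchange with $j$, so $jt\prec jk$.
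\end{proof}

\subsection{Nash incentive compatibility}

Suppose that everyone except possibly $i$ accepts. If $i$ also accepts, the executed exchanges are exactly the round-1 plan $E$. Let $Y$ be the set of exchanges executed over all rounds when she follows some other strategy. By Lemma~\ref{lem:book}(a), $Y$ is a schedule.

\paragraph{Step 1.}
An exchange between $i$ and $k$ is worth $1-\beta_{ik}$ to $i$, and any exchange not involving her lowers her utility. Every exchange of $E$ not involving $i$ is also in $Y$. It therefore suffices to show that
\begin{equation}\label{eq:nic}
\sum_k(1-\beta_{ik})\bigl(E(i,k)-Y(i,k)\bigr)\ge0 .
\end{equation}

\paragraph{Step 2.}
List the other participants as $k_1,\dots,k_q$ with $ik_1\prec\dots\prec ik_q$, and put $J_p=\{k_1,\dots,k_p\}$. We show that $Y(i,J_p)\le E(i,J_p)$ for each $p$.

Let $W$ be the union of the witnesses of those pairs $ik$, $k\in J_p$, that $i$ closes. Then $W\subseteq J_p$, and $W$ is tight for $i$ in $E$. By~\eqref{eq:hall},
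\[
Y(i,W)\le|N_i(W)|=E(i,W).
\]
If $k\in J_p\setminus W$, then $k$ closes $ik$, so $E$ delivers every good of $X_i\setminus X_k$ to $k$. All but $E(i,k)$ of these goods arrive through exchanges not involving $i$, which belong to $Y$. Since $Y$ delivers no good to $k$ twice, $Y(i,k)\le E(i,k)$. Adding these inequalities gives $Y(i,J_p)\le E(i,J_p)$.

\paragraph{Step 3.}
Put $w_p=1-\beta_{ik_p}$ and $w_{q+1}=0$, so that $w_1\ge\dots\ge w_{q+1}$. The left side of~\eqref{eq:nic} equals
\[
\sum_{p=1}^q(w_p-w_{p+1})\bigl(E(i,J_p)-Y(i,J_p)\bigr),
\]
and every term is nonnegative. \qed

\subsection{Individual rationality}

Let $i\notin\Pc$, and let $E$ and $E'$ be the round-1 plans for $\Pc\cup\{i\}$ and $\Pc$, respectively. Everyone accepts, so $i$'s gain from joining is
\[
E(i)-\sum_{j\in\Pc}\beta_{ij}\bigl(E(j)-E'(j)\bigr).
\]
We will prove that
\begin{equation}\label{eq:entry}
\sum_{j\in\Pc}\bigl|E(j)-E'(j)\bigr|\le E(i).
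\end{equation}
The gain is then at least $(1-\max_j\beta_{ij})\,E(i)\ge0$, which gives IR.

\paragraph{Step 1.}
For each pair within $\Pc$, select whichever of $E,E'$ has fewer exchanges for that pair, taking $E$ in a tie. The \emph{owner} of the pair is the agent who closes it in the selected plan. Pairs containing $i$ have no owner. For $j\in\Pc$ and any other $k\in\Pc\cup\{i\}$, define
\[
c(j,k)=\begin{cases}
\min\{E(j,k),E'(j,k)\}&\text{if $j$ owns $jk$,}\\
\max\{E(j,k),E'(j,k)\}&\text{otherwise.}
\end{cases}
\]
Define the sums $c(j,T)$ and $c(j)$ as for schedules. A pair $jk$ within $\Pc$ has exactly one owner, so $c(j,k)+c(k,j)=E(j,k)+E'(j,k)$. Also $c(j,i)=E(j,i)$. Hence
\begin{equation}\label{eq:sum}
\sum_{j\in\Pc}c(j)=|E|+|E'|.
\end{equation}

\paragraph{Step 2.}
Although $j$ counts only the smaller number on the pairs that she owns, $c(j)$ covers what she gains in either run.

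\begin{lemma}\label{lem:budget}
For every $j\in\Pc$, we have $\max\{E(j),E'(j)\}\le c(j)$.
\end{lemma}

\begin{proof}
Let $W\subseteq(\Pc\cup\{i\})\setminus\{j\}$ be maximal under inclusion subject to $|N_j(W)|\le c(j,W)$. Such a set exists because $\emptyset$ satisfies the inequality.

Suppose that $j$ owns some pair $jk$ with $k\notin W$, and take the first such pair under $\prec$. Let $F\in\{E,E'\}$ be its selected plan and $T$ its witness in $F$. Every $t\in T\setminus W$ has $F(j,t)\le c(j,t)$. For $t=k$ this holds by the selection of $F$. For $t\ne k$ we have $jt\prec jk$, so $j$ does not own $jt$ and $c(j,t)$ is the maximum. By tightness, $F$ delivers each good of $N_j(T)\setminus N_j(W)$ to $j$ from a member of $T$, and that member cannot be in $W$. Therefore
\[
|N_j(W\cup T)|\le|N_j(W)|+F(j,T\setminus W)\le c(j,W\cup T).
\]
Since $k\in T\setminus W$, this contradicts maximality.

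So $j$ owns no pair $jt$ with $t\notin W$. In either plan she thus receives at most $c(j,t)$ goods from each $t\notin W$, and by~\eqref{eq:hall} at most $|N_j(W)|\le c(j,W)$ goods from $W$.
\end{proof}

\paragraph{Step 3.}
Each exchange involves two agents, so $\sum_{j\in\Pc}E(j)=2|E|-E(i)$ and $\sum_{j\in\Pc}E'(j)=2|E'|$. Using $|x-y|=2\max\{x,y\}-x-y$, Lemma~\ref{lem:budget} and~\eqref{eq:sum}, we get
\[
\sum_{j\in\Pc}\bigl|E(j)-E'(j)\bigr|
\le 2\bigl(|E|+|E'|\bigr)-\bigl(2|E|-E(i)\bigr)-2|E'|=E(i),
\]
which is~\eqref{eq:entry}. \qed

\subsection{Stability}

Suppose that $((j,r),(k,s))$ is beneficial at termination. The whole last plan was accepted, so the final holdings are the sets $\Ht$ at the end of the last round. By Lemma~\ref{lem:book}(c), we had $s\in D_{j\leftarrow k}$ and $r\in D_{k\leftarrow j}$ at the start of that round's last attempt for $jk$. That attempt therefore made no call to \trace. It failed only because all of its candidates, including $((j,r),(k,s))$, had been rejected.

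If everyone uses the accepting policy, the protocol terminates after round~1 with nothing rejected. No beneficial exchange remains, so the allocation is stable. \qed

\section{Conclusion}

Both incentive guarantees of \clear{} come from the tight sets left behind by failed searches. The proof of IR does not use the fact that pairs are sorted by competition level: it works for any order that is fixed independently of participation. Sorting matters only in the last step of the proof of NIC. We have not addressed the conjecture in~\cite{YK} that some agent always ends with every available good, and tight sets may be useful there as well.

\appendix

\section{Run time of \clear}\label{app:time}

For each agent and good, store the planned exchange that delivers it, if any. Consider a top-level call in round~1, with skipping. A giver who has already been called is either in $S$, or has failed and is skipped, or has succeeded, in which case all active calls return. So each giver is scanned at most once, and the call takes $O(nm)$ time. Since nothing has been rejected, the rest of an attempt also takes $O(nm)$ time, including any undoing.

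At most $nm/2$ attempts succeed, and one attempt fails for each pair. With the time to sort the pairs, the total is $O((nm+n^2)\,nm)=O(n^2m\max\{n,m\})$. \qed

\section{The undo step is necessary}\label{app:undo}

Suppose that an attempt is not undone when its calls succeed but all of its candidates have been rejected. The following instance shows that the protocol is then not stable. Take
\[
X_i=\{1,2\},\quad X_j=\{2,3\},\quad X_k=\{3,4\},\quad X_l=\{1,4\},
\]
with $kl\prec ik\prec ij\prec jl\prec il\prec jk$.

\paragraph{Round 1.}
The protocol plans $((k,3),(l,1))$ and then $((i,2),(k,3))$. For the pair $ij$, \trace{} changes the latter to $((i,2),(k,4))$, and $((i,1),(j,3))$ is added. Finally $((j,2),(l,4))$ is added, after which everyone is planned to hold all goods. Let $i$ and $k$ reject their proposals, so that only $((j,2),(l,4))$ is executed.

\paragraph{Round 2.}
The only candidate for $kl$ has been rejected. For $ik$, the protocol plans $((i,1),(k,3))$, and the remaining candidate $((i,2),(k,4))$ has been rejected. For $ij$, \trace{} frees good~$3$ by changing $((i,1),(k,3))$ to $((i,1),(k,4))$. The only candidate, $((i,1),(j,3))$, has been rejected, but the change is kept. For $jl$, the protocol adds $((j,3),(l,1))$. Now $j$ and $l$ are planned to hold all goods, so the remaining attempts fail in \trace{} and change nothing.

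Let both proposals be accepted. The protocol terminates with $i$ holding $\{1,2,4\}$ and $k$ holding $\{1,3,4\}$. The exchange $((i,2),(k,3))$ is beneficial, yet it was never proposed.

\end{document}
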